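\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue,bookmarksdepth=2]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\rank}{rank}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title[The maximum $2$-rank of a bent function]{The order of growth of the maximum $2$-rank of a bent function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 94D10, 05B10; Secondary 15A03, 05D40}
\keywords{Bent function, Hadamard difference set, $2$-rank, Croot--Lev--Pach bound}

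\begin{document}

\begin{abstract}
The $2$-rank of a Boolean function $f$ on $\F^n$ is the rank over $\F$ of the matrix $(f(x+y))_{x,y}$. Weng, Feng, and Qiu bounded the $2$-rank of a bent function by an explicit number $U_n$ of order $\binom{n}{\lfloor n/4\rfloor}\approx 2^{0.811n}$. The Maiorana--McFarland and Desarguesian partial spread functions stay below $2^{0.75n}$. We show that the general bound is sharp up to a constant factor: for even $n$, there is a bent function on $\F^n$ of $2$-rank at least $(1/32-o(1))U_n$. This determines the order of growth of the maximum $2$-rank of a Hadamard difference set in an elementary abelian $2$-group. We also show that a bent function and its dual can both have $2$-rank of this order.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
The bent functions of Rothaus~\cite{rothaus} are the characteristic functions of Hadamard difference sets in $\F^n$, where $n=2m$. The translates of such a set form a symmetric design, and the rank over $\F$ of its incidence matrix is called the \emph{$2$-rank} of the function. Weng, Feng, and Qiu~\cite{wfq} studied this invariant systematically. For $n\ge4$, they showed that it never exceeds
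\begin{equation}\label{eq:U}
 U_n=\sum_{k=0}^{m}\min\left\{\binom nk,\binom n{m-k}\right\}.
\end{equation}
Writing $r_n$ for the largest $2$-rank of a bent function on $\F^n$, their work leaves the following question.

\begin{problem}\label{prob:rank}
How fast does $r_n$ grow? In particular, is the bound $r_n\le U_n$ of the right order?
\end{problem}

The $2$-rank is a standard tool for proving that bent functions are inequivalent, and that a given function lies outside the known classes~\cite{wfq,polujanpott,gmp}. Problem~\ref{prob:rank} asks for the range of this invariant. The bound~\eqref{eq:U} holds for every Boolean function of degree at most $n/2$, and it is the same estimate as in the lemma of Croot, Lev, and Pach~\cite{clp}. So the problem also asks whether bentness forces the rank to be much smaller than the degree alone does.

The classical constructions fall exponentially short of $U_n$, which has order $2^{0.811\ldots n}/\sqrt n$. It is shown in~\cite{wfq} that a Maiorana--McFarland function has $2$-rank at most $2^{m+1}-2$, and that a Desarguesian partial spread function has $2$-rank at most
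\[
 \sum_{i=0}^m\binom mi2^{\min\{i,m-i\}}\le 2^{3n/4}.
\]
Larger values have been sought by computer in small dimensions. Gadouleau, Mariot, and Picek~\cite{gmp} examined the ranks of other partial spread functions for $n=8$. Recently, Carlet, \DJ urasevi\'c, Jakobovi\'c, Manzoni, Mariot, and Picek~\cite{evolving} found partial spread functions attaining $U_{10}=112$. We know of no infinite family that has been shown to exceed $2^{3n/4}$.

Here we answer Problem~\ref{prob:rank} by proving that
\[
 \Bigl(\frac1{32}-o(1)\Bigr)U_n\le r_n\le U_n .
\]
We start from a bent function that is affine on each part of a partition of $\F^n$ into $m$-dimensional affine subspaces, chosen so that the function can be complemented on any collection of parts and remain bent. Switching on such subspaces goes back to Carlet~\cite{carlet}. The functions themselves arise by iterating a well-known concatenation~\cite{preneel}, and bent functions built on affine partitions were studied by Agievich~\cite{agievich}. What is new is the rank estimate. We bound the average rank over all switchings in terms of the pairwise intersections of the directions of the parts, and we show that a random partition makes these intersections small enough.

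Section~\ref{sec:pre} fixes notation and relates the $2$-rank to the terms of degree $m$. Section~\ref{sec:average} proves the bound on the average rank. We describe the bent functions in Section~\ref{subsec:trees} and solve Problem~\ref{prob:rank} in Section~\ref{subsec:maximum}. Section~\ref{subsec:duals} treats a function and its dual simultaneously.

\section{Preliminaries}\label{sec:pre}
We take $n=2m$ with $m\ge2$ and write $[n]=\{1,\ldots,n\}$. All ranks are over $\F$, and asymptotic notation refers to $n\to\infty$. For $S\subseteq[n]$ put $x_S=\prod_{i\in S}x_i$. A Boolean function on $\F^n$ can be written in exactly one way as
\[
 f(x)=\sum_{S\subseteq[n]}a_Sx_S,\qquad a_S\in\F,
\]
and its \emph{degree} is the largest $|S|$ with $a_S=1$. Its \emph{Walsh transform} is
\[
 W_f(\omega)=\sum_{x\in\F^n}(-1)^{f(x)+\omega\cdot x}.
\]

\begin{definition}
The function $f$ is \emph{bent} if $W_f$ takes only the values $\pm2^m$. Its \emph{dual} $\widetilde f$ is then defined by $W_f(\omega)=2^m(-1)^{\widetilde f(\omega)}$.
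\end{definition}

\begin{proposition}[Rothaus~\cite{rothaus}]\label{prop:rothaus}
For $m\ge2$, a bent function on $\F^{2m}$ has degree at most $m$.
\end{proposition}

The $2$-rank of $f$, denoted by $\rank(f)$, is the rank of the matrix $(f(x+y))_{x,y\in\F^n}$. Equivalently, it is the dimension of the span of the translates of $f$. It satisfies
\begin{equation}\label{eq:subadditive}
 \rank(f+g)\le\rank(f)+\rank(g).
\end{equation}
The indicator of an $m$-dimensional affine subspace has $2$-rank $2^m$, because its translates are the indicators of $2^m$ disjoint cosets.

For $f$ of degree at most $m$ and $0\le k\le m$, let $C_k(f)$ be the matrix whose rows are indexed by the $k$-subsets $A$ of $[n]$, whose columns are indexed by the $(m-k)$-subsets $B$, and whose entries are
\[
 C_k(f)_{A,B}=
 \begin{cases}
  a_{A\cup B},&A\cap B=\emptyset,\\
  0,&\text{otherwise}.
 \end{cases}
\]
This matrix depends linearly on $f$. The upper bound in the next proposition is the one from~\cite{wfq}, and the lower bound is the usual count of partial derivatives, as in~\cite{nisanwigderson}. We prove both for completeness.

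\begin{proposition}\label{prop:derivatives}
If $f$ has degree at most $m$, then
\[
 \sum_{k=0}^m\rank C_k(f)\le\rank(f)\le U_n.
\]
\end{proposition}

\begin{proof}
Let $D_if(x)=f(x)+f(x+e_i)$, where $e_i$ is the $i$-th unit vector, and let $D_A=\prod_{i\in A}D_i$. Translation by $e_i$ is the operator $1+D_i$, so the functions $D_Af$ with $A\subseteq[n]$ have the same span as the translates of $f$. Now $D_Ax_S$ equals $x_{S\setminus A}$ if $A\subseteq S$, and it is zero otherwise. Hence, for $|A|=k\le m$, the function $D_Af$ has degree at most $m-k$, and its coefficients in degree $m-k$ form row $A$ of $C_k(f)$.

For each $k$, choose a maximal independent set of rows of $C_k(f)$. The corresponding functions $D_Af$, taken over all $k$, are linearly independent. Indeed, if $k$ is the least index occurring in a relation among them, then the terms of degree $m-k$ give a relation among the chosen rows of $C_k(f)$. This proves the lower bound.

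Put $h=\lfloor m/2\rfloor$. Every $D_Af$ with $|A|>h$ has degree at most $m-h-1$, so
\[
 \rank(f)\le\sum_{k=0}^{h}\binom nk+\sum_{k=0}^{m-h-1}\binom nk=U_n.\qedhere
\]
\end{proof}

We keep the notation $h=\lfloor m/2\rfloor=\lfloor n/4\rfloor$ and write
\[
 b_k=\min\left\{\binom nk,\binom n{m-k}\right\}.
\]
Then $b_k=b_{m-k}$, and $b_{k-1}/b_k=k/(n-k+1)<1/3$ for $1\le k\le h$. Summing geometric series gives, for every integer $K\ge1$,
\begin{equation}\label{eq:tails}
 b_h\le U_n\le3b_h,
 \qquad
 \sum_{|k-m/2|>K}b_k\le3^{1-K}U_n.
\end{equation}
In particular, Stirling's formula gives
\begin{equation}\label{eq:gamma}
 U_n=\Theta\bigl(\gamma^n/\sqrt n\bigr),
 \qquad \gamma=4\cdot3^{-3/4}=2^{0.8112\ldots}.
\end{equation}

\section{A lower bound for the average rank}\label{sec:average}
Call a binary matrix a \emph{partial permutation matrix} if each row and each column contains at most one $1$. We will show that adding a random selection of such matrices to any fixed matrix gives a large rank on average, provided that they share few rows and columns. Bounding the rank in a space of matrices through suitably ordered leading entries is an idea of Meshulam~\cite{meshulam}. Our version rests on the following inequality.

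\begin{lemma}\label{lem:pair}
Let $N$ be a binary matrix, and let $P$ be a partial permutation matrix of the same size with $r$ ones. Let $N'$ be obtained from $N$ by deleting the rows and columns in which $P$ has a $1$. Then
\[
 \rank N+\rank(N+P)\ge r+2\rank N'.
\]
\end{lemma}

\begin{proof}
After permuting rows and columns, the ones of $P$ form an identity matrix $I_r$ in the upper left corner. Let $G$ be an invertible submatrix of $N'$ of order $\rank N'$, possibly empty. Keep the first $r$ rows and columns, together with those of $G$. For $\eps\in\F$, the resulting submatrix of $N+\eps P$ has the form
\[
 \begin{pmatrix}X+\eps I_r&Y\\Y'&G\end{pmatrix},
\]
and its rank is $\rank G+\rank(X+YG^{-1}Y'+\eps I_r)$. The two matrices $X+YG^{-1}Y'+\eps I_r$ add up to $I_r$, so their ranks add up to at least $r$.
\end{proof}

\begin{theorem}\label{thm:average}
Let $M$ be a binary matrix, and let $P_1,\ldots,P_s$ be partial permutation matrices of the same size, with $T>0$ ones in total. Suppose that exactly $\alpha_i$ of the $P_t$ have a $1$ in row $i$, and exactly $\beta_j$ of them have a $1$ in column $j$. If $\eps$ is uniformly distributed on $\F^s$, then
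\[
 \E_\eps\rank\Bigl(M+\sum_{t=1}^s\eps_tP_t\Bigr)
 \ge\frac{T^2}{2\bigl(\sum_i\alpha_i^2+\sum_j\beta_j^2\bigr)}.
\]
\end{theorem}

\begin{proof}
Call a $1$ of $P_t$ \emph{fresh} if its row and its column are zero in each of $P_1,\ldots,P_{t-1}$, and let $\Phi$ be the total number of fresh ones. We first prove, by induction on $s$, that
\begin{equation}\label{eq:fresh}
 \E_\eps\rank\Bigl(M+\sum_{t=1}^s\eps_tP_t\Bigr)\ge\frac\Phi2
\end{equation}
for every matrix $M$ and every list of partial permutation matrices. The case $s=0$ is trivial.

Suppose that $s\ge1$ and that $P_1$ has $r$ ones. A prime will denote deletion of the rows and columns containing them. Fix $\eps_2,\ldots,\eps_s$, apply Lemma~\ref{lem:pair} to $N=M+\sum_{t\ge2}\eps_tP_t$ and $P=P_1$, and then average. This gives
\[
 \E_\eps\rank\Bigl(M+\sum_{t\ge1}\eps_tP_t\Bigr)
 \ge\frac r2+\E_\eps\rank\Bigl(M'+\sum_{t\ge2}\eps_tP_t'\Bigr).
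\]
Each fresh $1$ of $P_2,\ldots,P_s$ survives the deletion and is fresh for the list $P_2',\ldots,P_s'$. That list therefore has at least $\Phi-r$ fresh ones, and~\eqref{eq:fresh} follows from the induction hypothesis.

The left side of~\eqref{eq:fresh} does not depend on the order of the $P_t$, so we may order them uniformly at random. Consider a $1$ of $P_t$ in position $(i,j)$. At most $\alpha_i+\beta_j$ of the matrices, including $P_t$, are nonzero in row $i$ or column $j$, and this $1$ is fresh when $P_t$ comes first among them. Hence some order satisfies
\[
 \Phi\ge\sum\frac1{\alpha_i+\beta_j}\ge\frac{T^2}{\sum(\alpha_i+\beta_j)},
\]
where both sums run over the $T$ ones and the second step is the Cauchy--Schwarz inequality. Row $i$ accounts for exactly $\alpha_i$ of these ones, and column $j$ for exactly $\beta_j$. The last denominator is thus $\sum_i\alpha_i^2+\sum_j\beta_j^2$.
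\end{proof}

\begin{remark}
Nothing is assumed about $M$. For this reason we will never need the coefficients of the bent function from which we start.
\end{remark}

We will apply Theorem~\ref{thm:average} in the following form.

\begin{corollary}\label{cor:functions}
Let $f,g_1,\ldots,g_s$ be Boolean functions on $\F^n$ of degree at most $m$, where $s\ge1$. Suppose that each $g_t$ has exactly one monomial of degree $m$, say $x_{S_t}$, and put
\[
 Z_k=\sum_{t,t'=1}^s\binom{|S_t\cap S_{t'}|}{k}.
\]
Then, for $0\le k\le m$ and uniform $\eps\in\F^s$,
\[
 \E_\eps\rank C_k\Bigl(f+\sum_{t=1}^s\eps_tg_t\Bigr)
 \ge\frac{s^2\binom mk^2}{2(Z_k+Z_{m-k})}.
\]
\end{corollary}

\begin{proof}
The ones of $P_t=C_k(g_t)$ are in the positions $(A,S_t\setminus A)$, where $A$ is a $k$-subset of $S_t$. So $P_t$ is a partial permutation matrix, and $T=s\binom mk$. The number $\alpha_A$ counts the $t$ with $A\subseteq S_t$, which gives $\sum_A\alpha_A^2=Z_k$. In the same way, $\sum_B\beta_B^2=Z_{m-k}$. Now take $M=C_k(f)$ in Theorem~\ref{thm:average}.
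\end{proof}

\section{Bent functions of large rank}\label{sec:large}

\subsection{Labelled trees}\label{subsec:trees}
We identify the nodes of the complete binary tree of depth $m$ with the binary words of length at most $m$. The leaves are the words $c=(c_1,\ldots,c_m)$.

\begin{definition}
A \emph{labelled tree} $\tau$ assigns an ordered pair of elements of $[n]$ to each word of length less than $m$, in such a way that the $m$ pairs on the path to any leaf partition $[n]$. The labelled tree $\tau^*$ is obtained by reversing every pair.
\end{definition}

For a leaf $c$ and $1\le t\le m$, let $(p_t(c),q_t(c))$ be the pair assigned to $(c_1,\ldots,c_{t-1})$. Put
\[
 S_c=\{p_1(c),\ldots,p_m(c)\},
 \qquad
 V_c=\{x\in\F^n:x_{p_t(c)}=c_t\text{ for }1\le t\le m\}.
\]
Since $p_t(c)$ depends only on $c_1,\ldots,c_{t-1}$, a point $x$ determines $c_1,c_2,\ldots,c_m$ in turn. Thus the $m$-dimensional affine subspaces $V_c$ partition $\F^n$. For a family $\eps=(\eps_c)$ of elements of $\F$ indexed by the leaves, define
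\[
 f_{\tau,\eps}(x)=\eps_c+\sum_{t=1}^mc_t\,x_{q_t(c)}
 \qquad\text{for }x\in V_c.
\]

\begin{lemma}\label{lem:bent}
For all $\tau$ and $\eps$, the function $f_{\tau,\eps}$ is bent, and its dual is $f_{\tau^*,\eps}$.
\end{lemma}

\begin{proof}
Let $V_c^*=\{\omega:\omega_{q_t(c)}=c_t\text{ for all }t\}$. These are the parts of the partition defined by $\tau^*$. The free coordinates on $V_c$ are the $x_{q_t(c)}$, so
\[
 \sum_{x\in V_c}(-1)^{f_{\tau,\eps}(x)+\omega\cdot x}
 =(-1)^{\eps_c+\sum_tc_t\omega_{p_t(c)}}
  \prod_{t=1}^m\Bigl(1+(-1)^{c_t+\omega_{q_t(c)}}\Bigr).
\]
This equals $2^m(-1)^{f_{\tau^*,\eps}(\omega)}$ if $\omega\in V_c^*$, and it vanishes otherwise. Each $\omega$ lies in exactly one $V_c^*$, and summing over $c$ finishes the proof.
\end{proof}

We have
\begin{equation}\label{eq:switch}
 f_{\tau,\eps}=f_{\tau,0}+\sum_c\eps_c\mathbf 1_{V_c},
 \qquad
 \mathbf 1_{V_c}(x)=\prod_{t=1}^m\bigl(x_{p_t(c)}+c_t+1\bigr).
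\end{equation}
The only monomial of degree $m$ in $\mathbf 1_{V_c}$ is $x_{S_c}$, and $f_{\tau,0}$ has degree at most $m$ by Proposition~\ref{prop:rothaus}. Corollary~\ref{cor:functions} therefore applies with $s=2^m$ and gives
\begin{equation}\label{eq:treebound}
 \E_\eps\rank C_k(f_{\tau,\eps})
 \ge\frac{4^m\binom mk^2}{2\bigl(Z_k(\tau)+Z_{m-k}(\tau)\bigr)},
\end{equation}
where
\[
 Z_k(\tau)=\sum_{c,c'}\binom{|S_c\cap S_{c'}|}{k}
\]
is a sum over ordered pairs of leaves.

\subsection{The maximum rank}\label{subsec:maximum}
We now choose $\tau$ at random, starting from the root. Each node receives a uniformly random ordered pair of distinct indices not used by its ancestors, and the choices at the nodes of one level are independent given the earlier levels. Note that $\tau^*$ has the same distribution as $\tau$.

To estimate the mean of $Z_k(\tau)$, we use the numbers
\[
 u_N(b)=3^b\binom Nb^2\Big/\binom{2N}b\quad(0\le b\le N),
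 \qquad
 \mu_N=\max_{0\le b\le N}u_N(b).
\]

\begin{lemma}\label{lem:numbers}
As $N\to\infty$, we have $\mu_N/\mu_{N-1}\to9/4$. Moreover, for each fixed $K$, we have $u_N(b)/\mu_N\to1$ uniformly for $|b-N/2|\le K$.
\end{lemma}

\begin{proof}
For $0\le b<N$,
\[
 \frac{u_N(b+1)}{u_N(b)}=\frac{3(N-b)^2}{(b+1)(2N-b)}.
\]
The right side is a decreasing function of the real variable $b\in[0,N]$. It equals $(3N+3)/(3N+1)>1$ at $b=(N-1)/2$ and $N/(N+2)<1$ at $b=N/2$. Hence $\mu_N=u_N(\lceil N/2\rceil)$. The same ratio tends to $1$ when $b-N/2$ is bounded, which proves the second assertion. For the first, direct substitution gives
\[
 \frac{\mu_{2i}}{\mu_{2i-1}}=\frac{3(3i-1)}{4i-1},
 \qquad
 \frac{\mu_{2i+1}}{\mu_{2i}}=\frac{3(2i+1)(3i+1)}{2(i+1)(4i+1)},
\]
and both ratios tend to $9/4$.
\end{proof}

\begin{lemma}\label{lem:moment}
Fix $K$. Uniformly for $|k-m/2|\le K$,
\[
 \E_\tau Z_k(\tau)\le(8+o(1))\,4^m\binom mk^2\Big/\binom nk.
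\]
\end{lemma}

\begin{proof}
Let the paths to two leaves $c,c'$ share exactly $j$ labelled nodes. Then $1\le j\le m$, since the root is always shared. The number of such ordered pairs $(c,c')$ is $4^m2^{-j}$ for $j<m$, and it is $2^{m+1}$ for $j=m$.

Condition on the labels of the shared nodes, and put $N=m-j$. These labels contribute the same $j$ elements to $S_c$ and $S_{c'}$, and they exclude $j$ further indices from both sets. The remaining elements of $S_c$ and $S_{c'}$ form two independent, uniformly random $N$-subsets $R,R'$ of the $2N$ unused indices. For $0\le b\le N$, a given $b$-subset of these indices lies in $R$ with probability $\binom Nb/\binom{2N}b$. Hence
\[
 \E\binom{|R\cap R'|}{b}=\binom Nb^2\Big/\binom{2N}b\le3^{-b}\mu_N.
\]
For all other integers $b$ the left side is zero. By Vandermonde's identity,
\[
 \E\binom{|S_c\cap S_{c'}|}{k}
 \le\sum_{a=0}^j\binom ja3^{a-k}\mu_{m-j}
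 =3^{-k}4^j\mu_{m-j}.
\]
Summing over all pairs of leaves, we obtain
\begin{equation}\label{eq:sigma}
 \E_\tau Z_k(\tau)\le4^m3^{-k}\mu_m\sigma_m,
 \qquad
 \sigma_m=\frac1{\mu_m}\Bigl(\sum_{j=1}^{m-1}2^j\mu_{m-j}+2^{m+1}\mu_0\Bigr).
\end{equation}

The numbers $\sigma_m$ satisfy
\[
 \sigma_m=\theta_m(1+\sigma_{m-1}),\qquad\theta_m=2\mu_{m-1}/\mu_m.
\]
By Lemma~\ref{lem:numbers}, $\theta_m\to8/9$. For any $\theta\in(8/9,1)$, we therefore have $\sigma_m\le\theta(1+\sigma_{m-1})$ for all large $m$, and so $\limsup\sigma_m\le\theta/(1-\theta)$. Letting $\theta$ decrease to $8/9$ gives $\sigma_m\le8+o(1)$. Finally, Lemma~\ref{lem:numbers} also gives
\[
 3^{-k}\mu_m=(1+o(1))\,3^{-k}u_m(k)=(1+o(1))\binom mk^2\Big/\binom nk.
\]
Substituting both estimates into~\eqref{eq:sigma} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:main}
As $n\to\infty$ through the even integers,
\[
 \Bigl(\frac1{32}-o(1)\Bigr)U_n\le r_n\le U_n.
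\]
Consequently,
\[
 r_n=\Theta\left(\binom n{\lfloor n/4\rfloor}\right)
 =\Theta\left(\frac{(4\cdot3^{-3/4})^n}{\sqrt n}\right).
\]
\end{theorem}

\begin{proof}
The upper bound follows from Propositions~\ref{prop:rothaus} and~\ref{prop:derivatives}. For the lower bound, fix an integer $K\ge1$ and let $|k-m/2|\le K$. Applying Lemma~\ref{lem:moment} to $k$ and to $m-k$ gives
\begin{equation}\label{eq:bothmoments}
 \E_\tau\bigl(Z_k(\tau)+Z_{m-k}(\tau)\bigr)\le(16+o(1))\,4^m\binom mk^2\Big/b_k.
\end{equation}
Average~\eqref{eq:treebound} over $\tau$. Since $z\mapsto1/z$ is convex for $z>0$, Jensen's inequality and~\eqref{eq:bothmoments} yield
\[
 \E_\tau\E_\eps\rank C_k(f_{\tau,\eps})\ge\Bigl(\frac1{32}-o(1)\Bigr)b_k.
\]
Every $f_{\tau,\eps}$ is bent by Lemma~\ref{lem:bent}. Proposition~\ref{prop:derivatives} and~\eqref{eq:tails} now give
\begin{align*}
 r_n\ge\E_\tau\E_\eps\rank(f_{\tau,\eps})
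 &\ge\Bigl(\frac1{32}-o(1)\Bigr)\sum_{|k-m/2|\le K}b_k\\
 &\ge\Bigl(\frac1{32}-o(1)\Bigr)\bigl(1-3^{1-K}\bigr)U_n.
\end{align*}
As $K$ is arbitrary, $\liminf r_n/U_n\ge1/32$. The last assertion follows from~\eqref{eq:tails} and~\eqref{eq:gamma}.
\end{proof}

This solves Problem~\ref{prob:rank}. In the language of designs, the largest $2$-rank of a Hadamard difference set in the elementary abelian group of order $v=4^m$ has order $v^{\log_2\gamma}/\sqrt{\log v}$.

\begin{remark}
Theorem~\ref{thm:main} determines $r_n$ only up to a constant factor, and we have not optimized the constant $1/32$. We do not know whether $r_n/U_n\to1$, or whether $r_n=U_n$ for all large even $n$.
\end{remark}

\subsection{Duals}\label{subsec:duals}
Switching $f_{\tau,\eps}$ on $V_c$ switches its dual on $V_c^*$, so the same argument controls both ranks. To make them large at the same time, we use concentration in the following form.

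\begin{lemma}[McDiarmid~\cite{mcdiarmid}]\label{lem:mcdiarmid}
Let $F$ be a real-valued function on $\F^s$ that changes by at most $L$ when one coordinate is changed. For uniform $\eps\in\F^s$ and $\lambda>0$,
\[
 \Pr\bigl(F(\eps)\le\E F-\lambda\bigr)\le\exp\bigl(-2\lambda^2/(sL^2)\bigr).
\]
\end{lemma}

\begin{theorem}\label{thm:duals}
There are at least $(1-o(1))\,2^{2^{n/2}}$ bent functions $f$ on $\F^n$ such that
\[
 \rank(f)\ge\frac{U_n}{200}
 \qquad\text{and}\qquad
 \rank(\widetilde f)\ge\frac{U_n}{200}.
\]
\end{theorem}

\begin{proof}
Put $Z(\tau)=Z_h(\tau)+Z_{m-h}(\tau)$. Since $\tau$ and $\tau^*$ have the same distribution, we can fix a labelled tree for which $Z(\tau)+Z(\tau^*)$ is at most twice the mean of $Z$. By~\eqref{eq:bothmoments}, each of $Z(\tau)$ and $Z(\tau^*)$ is then at most $(32+o(1))4^m\binom mh^2/b_h$. It follows from~\eqref{eq:treebound}, Proposition~\ref{prop:derivatives}, and~\eqref{eq:tails} that both $\E_\eps\rank(f_{\tau,\eps})$ and $\E_\eps\rank(f_{\tau^*,\eps})$ are at least
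\[
 \Bigl(\frac1{64}-o(1)\Bigr)b_h\ge\Bigl(\frac1{192}-o(1)\Bigr)U_n.
\]

By~\eqref{eq:switch}, changing one $\eps_c$ adds the indicator of an $m$-dimensional affine subspace to each of the two functions. By~\eqref{eq:subadditive}, this changes each rank by at most $2^m$. Apply Lemma~\ref{lem:mcdiarmid} with $s=L=2^m$ and $\lambda=(1/196-1/200)U_n$. For large $n$, the probability that either rank is less than $U_n/200$ is at most
\[
 2\exp\bigl(-2\lambda^2/8^m\bigr).
\]
This tends to $0$, because $\lambda^2=\Theta(\gamma^{4m}/m)$ and $\gamma^4=256/27>8$. The $2^{2^m}$ choices of $\eps$ give distinct functions $f_{\tau,\eps}$, and their duals are the $f_{\tau^*,\eps}$ by Lemma~\ref{lem:bent}.
\end{proof}

\begin{remark}
These functions are far from the classical ones. By~\eqref{eq:subadditive} and the bounds of~\cite{wfq} quoted in Section~\ref{sec:introduction}, for large $n$ none of them is a sum of fewer than $2^{0.31n}$ functions equivalent to Maiorana--McFarland functions, or of fewer than $2^{0.06n}$ functions equivalent to Desarguesian partial spread functions.
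\end{remark}

\end{document}
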